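\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\pk}[1]{\mathbb{P}\{#1\}}
\def\E{\mathbb{E}}\def\R{\mathbb{R}}\def\RR{\mathcal{R}}\def\HH{\mathcal{H}}
\def\FF{\mathcal{F}}\def\AA{\mathcal{A}}\def\LL{\mathcal{L}}\def\mm{\mathfrak{m}}
\def\X{\vk X}\def\Y{\vk Y}\def\Z{\vk Z}\def\W{\vk W}\def\N{\vk N}\def\G{\vk G}
\def\b{\vk b}\def\w{\vk w}\def\x{\vk x}\def\y{\vk y}\def\z{\vk z}\def\a{\vk a}\def\v{\vk v}
\def\e{\vk e_0}\def\tb{\widetilde{\vk b}}\def\ze{\vk\zeta}\def\ch{\vk\chi}\def\bx{\vk\xi}
\def\ve{\varepsilon}\def\pB{p_{\b}(u)}\def\id{\mathbf 1}\def\ind{\mathbb I}
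\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mes}{mes}\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Vector-valued Gaussian extremes: the degenerate case]{Extremes of Vector-Valued Gaussian Processes with Degenerate Local Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\k{e}bicki, Hashorva and Wang found the exact asymptotics of the probability that all components of a Gaussian process exceed high thresholds at the same time. They imposed a non-degeneracy condition on the leading term of the covariance and left open whether it is needed. We replace it by a necessary and sufficient condition. For stationary processes we also find the exact asymptotics when this condition fails, using covariance expansions with several exponents. New powers of the threshold appear and, at a critical index, a logarithmic factor with an explicit constant. As an application we settle the operator fractional Ornstein--Uhlenbeck process for all parameters and thresholds.
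\end{abstract}
\maketitle

\section{Introduction}
Since the work of Pickands \cite{Pickands} it has been known that high excursions of a stationary Gaussian process are governed by the leading term of its covariance at the origin; see \cite{Berman,Piterbarg}. For vector-valued processes that term need not be enough. We study
$$\pB=\pk{\exists t\in[0,T]:\ \X(t)>u\b},\qquad u\to\infty,$$
where $\X$ is a centered $\R^d$-valued Gaussian process with continuous paths, $T>0$ is fixed, and $\b$ has at least one positive component. Put $\Psi(u)=\pk{\X(0)>u\b}$.

The basic result is due to D\k{e}bicki, Hashorva and Wang \cite{DHW}. Let $\X$ be stationary, with covariance matrix function $\RR$ such that $\Sigma-\RR(t)=t^\alpha(V+o(1))$ as $t\downarrow0$, where $\Sigma=\RR(0)$. Let $\w$ be the dual solution of the quadratic programming problem recalled below. Under a separation condition, \cite[Thm 2.1]{DHW} states that
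\begin{equation}\label{DHW}
\pB\sim T\,\HH_{\alpha,V_{\w}}u^{2/\alpha}\Psi(u)\qquad\text{provided that }\ \w^\top V\w>0,
\end{equation}
with a multivariate Pickands constant $\HH_{\alpha,V_{\w}}$. The same proviso appears in the non-stationary result \cite[Thm 2.4(1)]{DHW}. The authors leave open what happens if $\w^\top V\w=0$, apart from the case of $\alpha=1$ and anti-symmetric $V$ \cite[Thm 2.2]{DHW}.

The theory has since been extended to locally homogeneous processes \cite{Ievlev}, to locally additive fields \cite{IK} and, under an expansion with one exponent, to general path functionals \cite{INS}. Sojourns and suprema of stationary fields with regularly varying covariance are treated in \cite{DHM}, which weakens the separation condition but keeps the proviso. We know of no result for $\w^\top V\w=0$ beyond \cite[Thm 2.2]{DHW}. Yet this case arises naturally, for instance when exchangeable components consist of a common factor and rougher contrasts that sum to zero.

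We show that \eqref{DHW} holds \emph{if and only if}
\begin{equation}\label{crit}
(V\w)_I\ne\vk0\qquad\text{or}\qquad \alpha\cdot\rank(V+V^\top)_{II}>2,
\end{equation}
where $I$ is the set of essential coordinates. The same criterion applies in the non-stationary case. When \eqref{crit} fails, further terms of the covariance decide the answer. We then obtain exact asymptotics of the forms
$$C\,u^{k+(1-\kappa)/h}\,\Psi(u)\qquad\text{and}\qquad C\,\frac{u^k}{\log u}\,\Psi(u).$$

The reason is as follows. An exceedance requires $\w^\top\X(t)$ to be large, and at the same time requires the other $|I|-1$ essential coordinates to lie in a set of diameter of order $1/u$. If they are rougher than $\w^\top\X$, they must hit a small target many time scales before $\w^\top\X$ has moved. The three regimes correspond to their being transient, point recurrent, or critical like planar Brownian motion.

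Our proofs use the conditioning argument of \cite[Lem 4.7]{DHW} and, following Berman \cite{Berman}, moments of sojourn times. Two further ingredients are needed. In the point recurrent case we show that an operator fractional Brownian motion (fBm) has positive local time at almost every point of its range. The selection of good scales in that proof is modelled on Talagrand \cite{Tal}. In the critical case we combine strong local nondeterminism \cite{Pitt} with Gaussian concentration across scales. The prototypes here are the area of the planar Wiener sausage \cite{Spitzer} and the exponential law for occupation times \cite{KR,DK}, extended to fBm in \cite{Kono}. Polarity of points for critical Gaussian fields is studied in \cite{DMX,HLX}; we need the exact rate at which a small target is hit.

\medskip
\textbf{Brief organisation of the paper.} Section \ref{s.main} states the results and Section \ref{s.ex} gives examples. Section \ref{s.aux} collects the lemmas from which the theorems are derived in Section \ref{s.proofs}. The lemmas are proved in the Appendix.

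\medskip
\textbf{Notation.} Inequalities between vectors are componentwise, $\id=(1,\dots,1)^\top$, and index sets as subscripts denote subvectors and submatrices. We write $\ind$ for indicators and $\mes$ for Lebesgue measure. Positive constants $c,C$ do not depend on $u$ and may change at each occurrence.

For positive definite $\Sigma$, the problem of minimising $\x^\top\Sigma^{-1}\x$ over $\x\ge\b$ has a unique solution $\tb$. By \cite[Lem 4.1]{DHW} there is a non-empty index set $I$, with complement $J$, such that $\w=\Sigma^{-1}\tb$ satisfies
$$\tb_I=\b_I,\qquad \tb_J=\Sigma_{JI}\Sigma_{II}^{-1}\b_I\ge\b_J,\qquad \w_I=\Sigma_{II}^{-1}\b_I>\vk0,\qquad \w_J=\vk0.$$
We put $m=|I|$, $\sigma^2=\w^\top\b=\w^\top\Sigma\w$ and $J_0=\{j\in J:\tilde b_j=b_j\}$.

\section{Main Results}\label{s.main}
\subsection{Stationary case}
Let $\X(t)$, $t\in\R$, be stationary, with $\RR(t)=\E\X(t)\X(0)^\top$ and non-singular $\Sigma=\RR(0)$. Choose an invertible $m\times m$ matrix $Q$, with rows indexed by $0,\dots,m-1$, such that row $0$ is $\w_I^\top$ and the other rows are orthogonal to $\b_I$. Set
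$$\Z(t)=Q\X_I(t),\qquad \Delta(t)=Q(\Sigma-\RR(t))_{II}Q^\top,\qquad \e=(1,0,\dots,0)^\top .$$
Fix $0\le k<m$ and exponents $0<h_1\le\dots\le h_k<h\le1$. The coordinates in $F=\{1,\dots,k\}$ are called \emph{fast}. Put $h_i=h$ for $i\notin F$ and $t^H=\diag(t^{h_0},\dots,t^{h_{m-1}})$. Applied to a subvector, $t^H$ means the corresponding block. We assume:
\begin{enumerate}[({C}1)]
\item $\w^\top(\Sigma-\RR(t))\w>0$ for $t\in(0,T]$;
\item $t^{-H}\Delta(t)t^{-H}\to U$ as $t\downarrow0$, and $\Omega_{FF}$ is positive definite, where $\Omega=U+U^\top$;
\item $\Sigma-\RR(t)=O(|t|^\gamma)$ for some $\gamma>0$, and $|t|^{-H}Q(\Sigma-\RR(t))_{IJ}\to0$, as $t\to0$.
\end{enumerate}
Condition (C1) is the separation condition of \cite{DHM}. If $J$ is empty, (C3) follows from (C2). Define
$$\kappa=h_1+\dots+h_k,\qquad r=\rank\Omega-k .$$
The decisive condition is
\begin{equation}\label{T}
U\e\ne\vk0\qquad\text{or}\qquad\kappa+rh>1 .
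\end{equation}

Let $S(t)=t^HUt^H$ and $S(-t)=S(t)^\top$ for $t\ge0$. Let $\Y$ be the centered continuous Gaussian process with $\E\Y(t)\Y(s)^\top=S(t)+S(-s)-S(t-s)$. It is the weak limit of $\ve^{-H}(\Z(\ve t)-\Z(0))$ as $\ve\downarrow0$. It has stationary increments, $\Y(c\,\cdot)\stackrel d=c^H\Y(\cdot)$, and $\Cov\Y(1)=\Omega$. Put $\W(t)=\Y(t)-S(t)\e$.

Let $K=Q(0,\infty)^m$, let $\mathsf P$ be the projection that sets the fast coordinates to zero, and let $K_*=\mathsf PK$. Define
$$\nu=\int_Ke^{-z_0}d\z=\frac{|\det Q|}{\prod_{i\in I}w_i},\qquad \nu_*=\int_{K_*}e^{-z_0}d\z,$$
where the second integral is $(m-k)$-dimensional. Finally, set
\begin{equation}\label{H}
\HH(\Lambda)=\frac1\nu\int_{\R^m}e^{-x_0}\,\pk{\exists t\in[0,\Lambda]:\ \x+\W(t)\in K_*}\,d\x,\qquad \HH=\lim_{\Lambda\to\infty}\frac{\HH(\Lambda)}\Lambda .
\end{equation}
The event in \eqref{H} requires the fast coordinates to hit a single point.

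\begin{theo}\label{T1}
Assume (C1)--(C3) and $\kappa<1$. Then $\HH$ exists, is finite, and
$$\lim_{u\to\infty}\frac{\pB}{T\,u^{k+(1-\kappa)/h}\,\Psi(u)}=\HH .$$
Moreover, $\HH>0$ if and only if \eqref{T} holds.
\end{theo}

For $\kappa=1$ we need one-sided strong local nondeterminism of the fast coordinates. With $\FF_t=\sigma(\X(s),s\le t)$, it reads:
\begin{enumerate}[({C}1)]\setcounter{enumi}{3}
\item the eigenvalues of $t^{-H}\Cov(\Z_F(t)\mid\FF_0)\,t^{-H}$ are bounded away from $0$ as $t\downarrow0$.
\end{enumerate}

\begin{theo}\label{T2}
Assume (C1)--(C4), $\kappa=1$ and \eqref{T}. Then, as $u\to\infty$,
$$\pB\sim T\,\frac{\nu_*}{\nu}\,\frac{(2\pi)^{k/2}\sqrt{\det\Omega_{FF}}}{1/h_k-1/h}\;\frac{u^k}{\log u}\,\Psi(u).$$
\end{theo}

The case $k=0$ answers the question of \cite{DHW}. The constant defined there is
$$\HH_{\alpha,V_{\w}}=\lim_{\Lambda\to\infty}\frac1\Lambda\int_{\R^d}e^{\id^\top\x}\,\pk{\exists t\in[0,\Lambda]:\ \diag(\w)(\Y_V(t)-t^\alpha V\w)>\x}\,d\x,$$
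where $\Y_V$ is centered Gaussian with $\E\Y_V(t)\Y_V(s)^\top=t^\alpha V+s^\alpha V^\top-(t-s)^\alpha V$ for $t\ge s\ge0$.

\begin{korr}\label{C1}
Assume (C1) and $\Sigma-\RR(t)=t^\alpha(V+o(1))$ as $t\downarrow0$, for some $\alpha\in(0,2]$ and some matrix $V$. Then $\pB/(Tu^{2/\alpha}\Psi(u))\to\HH_{\alpha,V_{\w}}$, and this limit is positive if and only if \eqref{crit} holds.
\end{korr}

\subsection{Non-stationary case}
Let $\X$ be defined on $[0,T]$, with $\Sigma(t)=\Cov\X(t)$ and non-singular $\Sigma=\Sigma(0)$. We use the following conditions from \cite{DHW}.
\begin{enumerate}[({D}1)]
\item The function $\min\{\z^\top\Sigma(t)\z:\z\ge\vk0,\ \z^\top\b=1\}$ has its unique maximum on $[0,T]$ at $t=0$.
\item $\Sigma(t)=A(t)A(t)^\top$ with $A(\cdot)$ continuous, $A(t)=A-t^\beta\Xi+o(t^\beta)$ as $t\downarrow0$, and $\tau_{\w}=\w^\top\Xi A^\top\w>0$.
\item For some $\alpha\in(0,2]$, as $t,s\to0$ with $t>s$,
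$$\E\X(t)\X(s)^\top=A(t)\big(\mathcal I_d-(t-s)^\alpha(D+o(1))\big)A(s)^\top.$$
\end{enumerate}

\begin{theo}\label{T3}
Assume (D1)--(D3) with $\beta>\alpha$, and put $V=ADA^\top$. If $\alpha=2$ and $(V\w)_I=\vk0$, assume also that $\rank(V+V^\top)_{II}\ne1$. Then
$$\lim_{u\to\infty}\frac{\pB}{u^{2/\alpha-2/\beta}\Psi(u)}=\HH_{\alpha,V_{\w}}\,\Gamma(1+1/\beta)\,\tau_{\w}^{-1/\beta},$$
and this limit is positive if and only if \eqref{crit} holds.
\end{theo}

\begin{remark}
The factor $\tau_{\w}^{-1/\beta}$ is misprinted as $\tau_{\w}^{-\beta}$ in the arXiv version of \cite{DHW}. We do not determine the exact order in the non-stationary case when \eqref{crit} fails. We also do not know whether (C4) can be dropped from Theorem \ref{T2}, and we do not consider horizons $T$ that grow with $u$.
\end{remark}

\section{Examples}\label{s.ex}
\subsection{Linear mixtures}
Let $\X=B\bx$, where $B$ is a $d\times n$ matrix of rank $d$. The components $\xi_j$ are independent centered stationary Gaussian processes with unit variance. Their correlation functions satisfy $\varrho_j<1$ on $(0,T]$ and $1-\varrho_j(t)\sim c_j|t|^{2a_j}$ at $0$, with $c_j>0$ and $a_j\in(0,1]$. For $\x\in\R^I$ put
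$$a(\x)=\min\Big\{a_j:\ \sum_{i\in I}x_iB_{ij}\ne0\Big\},\qquad a(\vk0)=\infty.$$
Define $\vartheta_1\le\dots\le\vartheta_{m-1}$ by $\#\{i:\vartheta_i\ge s\}=\dim\{\x\perp\b_I:a(\x)\ge s\}$ for all $s$. Let $l$ be the first index with $\vartheta_1+\dots+\vartheta_l>1$. Put $h=\min(a(\w_I),\vartheta_l)$, or $h=a(\w_I)$ if there is no such index. Let $h_1,\dots,h_k$ be those $\vartheta_i$ that are smaller than $h$.

\begin{prop}\label{P1}
With these exponents $\kappa\le1$, and (C1)--(C3) and \eqref{T} hold for a suitable $Q$. If each $\xi_j$ with $a_j<h$ has a spectral density at least $c(1+|\lambda|)^{-1-2a_j}$, then (C4) holds too.
\end{prop}

\subsection{Operator fractional Ornstein--Uhlenbeck process}
Here $\RR(t)=\exp(-|t|^{2\mathsf H})$, where $\mathsf H$ is symmetric with eigenvalues $a_j\in(0,1]$. This is a mixture with $\varrho_j(t)=e^{-|t|^{2a_j}}$. For $a_j<1$ the spectral density is a symmetric stable density, so it satisfies the bound in Proposition \ref{P1}. Hence Theorems \ref{T1} and \ref{T2} give the exact asymptotics, with a positive constant, for \emph{every} $\mathsf H$ and $\b$. In \cite[Prop 3.1]{DHW}, $\tb$ must not be orthogonal to the eigenspace of the smallest eigenvalue.

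All three regimes occur. Let $d=n+1\ge2$ and $\b=\id$. Let $\mathsf H$ have eigenvalue $a_0$ on $\id$ and eigenvalue $a<a_0$ on $\id^\perp$. Then $V=\mathcal I_d-\id\id^\top/d$ and $\w^\top V\w=0$. Take an orthonormal basis of $\id^\perp$ as the last $n$ rows of $Q$. For $na\le1$ we have $k=n$, $\nu=\sqrt d$, $\nu_*=1$ and $\Omega_{FF}=2\mathcal I_n$. Therefore
$$\frac{\pB}{T\Psi(u)}\sim\begin{cases}\HH_{2a,V}\,u^{1/a},&na>1,\\[3pt]
\dfrac{(4\pi)^{n/2}}{\sqrt d\,(n-1/a_0)}\,\dfrac{u^n}{\log u},&na=1,\\[9pt]
\HH\,u^{n+(1-na)/a_0},&na<1,\end{cases}$$
and all three constants are positive and finite.

\section{Auxiliary Results}\label{s.aux}
We work in the stationary setting and assume (C2) and (C3). Put
$$q=u^{-1/h},\qquad\theta_u=u^kq^\kappa,\qquad\N(t)=u(\Z(t)-u\sigma^2\e),\qquad\ze(t)=\X_J(t)-\Sigma_{JI}\Sigma_{II}^{-1}\X_I(t).$$
Since $Q\b_I=\sigma^2\e$, we have $\X_I(t)>u\b_I$ if and only if $\N(t)\in K$. On $K$ we have $|\z|\le Cz_0$. The vector $\ze(t)$ is independent of $\Z(t)$, and
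\begin{equation}\label{J}
\X_J(t)-u\b_J=\ze(t)+u(\tb_J-\b_J)+O(|\N(t)|/u).
\end{equation}
The matrix $\Sigma_Z=\Cov\Z(0)$ satisfies $\Sigma_Z\e=\sigma^2\e$. So the density of $\Z(0)$ at $u\sigma^2\e+\z$ is
\begin{equation}\label{dens}
\varphi_u\exp\big(-uz_0-\tfrac12\z^\top\Sigma_Z^{-1}\z\big),\qquad\text{where }\varphi_u=\text{const}\cdot e^{-u^2\sigma^2/2}.
\end{equation}
It follows that
\begin{equation}\label{Psi}
\Psi(u)\sim c_J\,\nu\,u^{-m}\varphi_u,\qquad c_J=\pk{\ze_{J_0}(0)>\vk0}>0,
\end{equation}
with $c_J=1$ if $J_0$ is empty. The process $\G(t)=\Z(t)-\Z(0)+\Delta(t)\Sigma_Z^{-1}\Z(0)$ is independent of $\Z(0)$. Given $\Z(0)=u\sigma^2\e+\z$,
\begin{equation}\label{reg}
\Z(t)-u\sigma^2\e=\z-u\Delta(t)\e-\Delta(t)\Sigma_Z^{-1}\z+\G(t).
\end{equation}
By (C2) and (C3), as $t\to0$,
\begin{equation}\label{small}
|t|^{-H}\Delta(t)\to0,\qquad \Cov(|t|^{-H}\G(t))\to\Omega,\qquad \Cov(\ze(t),Z_0(0))=o(|t|^h).
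\end{equation}
We use Dudley's entropy bound and the Borell--TIS inequality in their standard forms \cite{AT}.

\subsection{Separation of scales and local times}
Let $\bx(t)$, $t\in\R$, be a centered vector-valued Gaussian process with stationary increments. Suppose that $\E(\xi_i(t)-\xi_i(0))^2\le C|t|^{2h_i}$ for all $t$, with all $h_i\in(0,1)$. Then $\bx(t)-\bx(0)=\int(e^{\mathrm i\lambda t}-1)\vk M(d\lambda)$ for a Gaussian spectral measure $\vk M$. We say that a real variable $s^{-h_i}\int\phi\,dM_i$ \emph{has scale $s$} if $|\phi(\lambda)|\le4\min(1,s|\lambda|)$. An example is $s^{-h_i}(\xi_i(t)-\xi_i(t'))$ with $|t-t'|\le4s$.

\begin{lem}\label{L1}
The covariance of two variables of scales $s\le s'$ is at most $C(s/s')^c$ in absolute value. The covariance of a variable of scale $s$ with a fixed square integrable variable tends to $0$ uniformly as $s\downarrow0$.
\end{lem}

\begin{lem}\label{L2}
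Let $k\ge1$ and $\kappa<1$. Let $E$ be a compact interval of positive length, and let $\ch=\vk f+\Y_F$ with deterministic $\vk f\in C^1(E,\R^k)$. For almost every $\a\in\R^k$, almost surely on the event $\{\a\in\ch(E)\}$,
\begin{equation}\label{LT}
\lim_{n\to\infty}(n/2)^k\mes\{t\in E:\ |\ch(t)-\a|_\infty<1/n\}>0 .
\end{equation}
\end{lem}

\subsection{Two-point bounds and short intervals}
For $\y\in\R^d$ put
$$\AA_{\y}(t)=\{\X(t)>u\b+\y/u\},\qquad\AA_{\y}(E)=\bigcup_{t\in E}\AA_{\y}(t),\qquad\ell_{\y}(E)=\frac{\theta_u}q\int_E\ind_{\AA_{\y}(t)}\,dt .$$
We omit the subscript when $\y=\vk0$.

\begin{lem}\label{L3}
Fix $\y$ and let $\rho_u(t)=\pk{\AA_{\y}(0)\cap\AA_{\y}(t)}/\Psi(u)$. For large $u$ the following hold.
\begin{enumerate}[(a)]
\item $\rho_u(t)\le C\prod_{i\in P}(ut^{h_i})^{-1}$ for $0<t\le q$ and every $P\subseteq F$.
\item Under (C1) and \eqref{T}, $\rho_u(t)\le Cu^{-k}t^{-\kappa}g(t/q)$ for $0<t\le T$. Here $g\le1$ is a fixed function with $\int_1^\infty s^{-\kappa}g(s)\,ds<\infty$.
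\end{enumerate}
\end{lem}

\begin{lem}\label{L4}
Let $\kappa<1$, $\Lambda>0$ and $E_u=[0,\Lambda q]$.
\begin{enumerate}[(a)]
\item For fixed $\y$, $\ \pk{\AA_{\y}(E_u)}/(\theta_u\Psi(u))\to e^{-\w^\top\y}\HH(\Lambda)<\infty$.
\item For fixed $\y$, $\ \lim_{\eta\downarrow0}\liminf_{u\to\infty}\pk{\ell_{\y}(E_u)>\eta}/(\theta_u\Psi(u))=e^{-\w^\top\y}\HH(\Lambda)$.
\item For each $\ve>0$ and all large $u$, $\ \pk{\AA_{\y}(E_u)}\le C\theta_u\Psi(u)e^{-\w^\top\y+\ve|\y|}$ for all $\y$ at once.
\end{enumerate}
\end{lem}

\begin{lem}\label{L5}
Let $\kappa<1$. The limit $\HH$ exists and is finite. It is positive if \eqref{T} holds. It is zero if \eqref{T} fails, except possibly when $h=1$, $k=0$ and $r=1$.
\end{lem}

\begin{remark}\label{R}
For $k=0$, the proofs of Lemmas \ref{L3}--\ref{L5} at small lags use only the constant covariance matrix and the local expansion. So let $\overline\X$ satisfy
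$$\Cov\overline\X(t)=\Sigma,\qquad\Sigma-\E\overline\X(t)\overline\X(s)^\top=(t-s)^\alpha(V+o(1))\quad\text{as }t,s\downarrow0,\ t>s.$$
Take $h=\alpha/2$, $U=QV_{II}Q^\top$ and a small $t_1>0$. The same proofs then give Lemma \ref{L3} for pairs of times in $[0,t_1]$, without (C1). They give Lemma \ref{L4}(a),(b) for $\overline\X(t_u+\cdot)$ whenever $t_u\to0$, Lemma \ref{L4}(c) uniformly in $t_u\in[0,t_1]$, and hence Lemma \ref{L5}.
\end{remark}

\subsection{The critical case}
Let $\kappa=1$. For a small fixed $\ve>0$ put
$$\delta=u^{-1/h_k},\quad s_1=\delta u^\ve,\quad s_2=qu^{-\ve},\quad g_0=\frac{(2\pi)^{-k/2}}{\sqrt{\det\Omega_{FF}}},\quad\omega=g_0\Big(\frac1{h_k}-\frac1h\Big).$$
Write $\N_*$ for the non-fast part of $\N$. Let $O(t)$ be the event that
\begin{gather*}
\sup_{|s|\le s_2}\big(|\N_*(t+s)-\N_*(t)|+|\ze(t+s)-\ze(t)|\big)>\ve\\
\text{or}\qquad\sup_{|s|\le\delta}|\delta^{-H}(\Z_F(t+s)-\Z_F(t))|>\log^2u .
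\end{gather*}
We call a quantity \emph{negligible} if it is $O(u^{-n}\Psi(u))$ for every $n$.

\begin{lem}\label{L6}
Assume also (C4).
\begin{enumerate}[(a)]
\item The events $O(0)\cap\{\sup_{|s|\le s_2}N_0(s)>-1\}$ and $\{N_0(0)>\log^2u\}$ have negligible probability.
\item Let $f_{t,s}$ be the conditional density of $\N_F(t+s)$ given $\FF_t$. There are $\FF_t$-measurable variables $0\le\Phi(t)\le C\log u$ such that
\begin{equation}\label{Green}
\int_{s_1}^{s_2}f_{t,s}(\z)\,ds=u^{-k}\big(\Phi(t)+o(\log u)\big)
\end{equation}
whenever $|\z|$ and $|\delta^{-H}\Z_F(t)|$ are at most $\log^3u$. The error has a uniform deterministic bound. Moreover, with $C_0=2g_0+1$ and some $c=c(\ve)>0$, for all large $u$ and all $|\z|\le1$,
\begin{equation}\label{conc}
\pk{|\Phi(t)-\omega\log u|>C_0\ve\log u\mid\Z(t)=u\sigma^2\e+\z}\le u^{-c}.
\end{equation}
\end{enumerate}
\end{lem}

\section{Proofs of Main Results}\label{s.proofs}
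\subsection{Proof of Theorem \ref{T1}}
If $h=1$, then $U_{00}>0$. Otherwise $\|Z_0(t)-Z_0(0)\|_2\le n\|Z_0(t/n)-Z_0(0)\|_2\to0$ as $n\to\infty$, contrary to (C1). Thus the exception in Lemma \ref{L5} does not occur, and that lemma gives the assertions about $\HH$.

Note that $\theta_u/q=u^{k+(1-\kappa)/h}$. Cover $[0,T]$ by the intervals $E_j=[j\Lambda q,(j+1)\Lambda q]$. Lemma \ref{L4}(a) gives
$$\limsup_{u\to\infty}\frac{q\,\pB}{T\theta_u\Psi(u)}\le\frac{\HH(\Lambda)}\Lambda .$$
Letting $\Lambda\to\infty$ proves the upper bound, and proves the theorem when \eqref{T} fails.

Now assume \eqref{T}, and let $\Lambda$ be an integer. By the Bonferroni and Markov inequalities,
\begin{equation}\label{Bon}
\pB\ge\sum_j\pk{\ell(E_j)>\eta}-\eta^{-2}\sum_{i<j}\E\,\ell(E_i)\ell(E_j),
\end{equation}
where the sums run over the intervals contained in $[0,T]$. By Lemma \ref{L4}(a),(b),
$$\epsilon(\eta):=\limsup_{u\to\infty}\frac{\pk{\AA([0,q]),\ \ell([0,q])\le\eta}}{\theta_u\Psi(u)}\to0\qquad\text{as }\eta\downarrow0 .$$
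If $\AA(E_j)$ occurs and $\ell(E_j)\le\eta$, then the same is true for one of the $\Lambda$ subintervals of length $q$. Hence
\begin{equation}\label{single}
\pk{\ell(E_j)>\eta}\ge\big(\HH(\Lambda)-\Lambda\epsilon(\eta)-o(1)\big)\theta_u\Psi(u).
\end{equation}
By Lemma \ref{L3}(b), for each $i$,
\begin{equation}\label{double}
\sum_{j>i}\E\,\ell(E_i)\ell(E_j)\le\frac{\theta_u^2\Psi(u)}{q^2}\int_0^T\min(t,\Lambda q)\rho_u(t)\,dt\le C\theta_u\Psi(u)\int_0^\infty\min(s,\Lambda)s^{-\kappa}g(s)\,ds .
\end{equation}
The last integral is $o(\Lambda)$ by dominated convergence. Insert \eqref{single} and \eqref{double} into \eqref{Bon}. Then let $u\to\infty$, $\Lambda\to\infty$ and $\eta\downarrow0$, in this order. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
For any admissible $Q$, conditions (C2) and (C3) hold with $k=0$, $h=\alpha/2$ and $U=QV_{II}Q^\top$. Since $U\e=Q(V\w)_I$, condition \eqref{T} becomes \eqref{crit}. The substitution $\x=-Q\diag(\w_I)^{-1}\x'$ in \eqref{H} has Jacobian $\nu$ and gives $\HH=\HH_{\alpha,V_{\w}}$. Indeed, each coordinate in $J$ contributes the factor $\int_{-\infty}^0e^xdx=1$ to the latter constant.
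\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Put $\mm_u=\omega u^{-k}\log u$. The claim is that $\pB\sim T\nu_*\Psi(u)/(\nu\mm_u)$. We regard $K_*$ as an open cone in $\R^{m-k}$.

\medskip
\textbf{1. Upper bound.} Let $\mathcal B_a=\{(\z,\z'):\dist(\z,K_*)<a,\ \z'_{J_0}>-a\id\}$. Call a time $t$ \emph{marked} if
$$|\delta^{-H}\Z_F(t)|\le\log^3u,\qquad|\N_*(t)|\le\log^3u,\qquad(\N_*(t),\ze(t))\in\mathcal B_{2\ve},$$
and \emph{good} if $\Phi(t)\ge(\omega-C_0\ve)\log u$. Consider the grid $t_j=j\delta$, $1\le j\le\lceil T/\delta\rceil$.

Suppose that $\X(t)>u\b$ for some $t\in[t_j-\delta,t_j]$, that $O(t_j)$ fails, and that $N_0(t_j)\le\log^2u$. Then $|\N(t)|\le C\log^2u$. By \eqref{J} and the inequality $u\delta^{h_i}\ge1$ for $i\in F$, the time $t_j$ is marked. So by Lemma \ref{L6}(a), an exceedance implies that some grid point is marked, apart from an event of negligible probability.

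Since $\kappa=1$, the $F$-block of $\delta^H$ has determinant $\delta$. By \eqref{dens} and \eqref{conc}, the probability that some grid point is marked but not good is therefore at most
$$C\delta^{-1}\cdot\delta\,u^{k-m}(\log u)^{3m}\varphi_u\cdot u^{-c}=o(\Psi(u)/\mm_u).$$
Let $\tau$ be the first grid point that is both marked and good. Then $\{\tau=t_j\}\in\FF_{t_j}$, and
$$\pB\le\pk{\tau<\infty}+o(\Psi(u)/\mm_u).$$
Now define
$$L=\int_0^{T+\delta+s_2}\ind\{\N_F(t)\in[0,1]^k,\ (\N_*(t),\ze(t))\in\mathcal B_{3\ve}\}\,dt .$$
On $\{\tau=t_j\}\setminus O(t_j)$, the condition involving $\mathcal B_{3\ve}$ holds throughout $[t_j,t_j+s_2]$. Hence
$$\E L\ge\sum_j\E\Big[\ind\{\tau=t_j\}\int_{s_1}^{s_2}\ind\{\N_F(t_j+s)\in[0,1]^k\}\,ds\Big]-s_2\sum_j\pk{\tau=t_j,\ O(t_j)} .$$
The last sum is negligible by Lemma \ref{L6}(a). By \eqref{Green}, the first sum is at least
$$\pk{\tau<\infty}\,u^{-k}(\omega-C_0\ve-o(1))\log u.$$
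On the other hand, \eqref{dens} and \eqref{Psi} give $\lim_{\ve\downarrow0}\limsup_{u\to\infty}\E L/\Psi(u)\le T\nu_*/\nu$. This proves the upper bound.

\medskip
\textbf{2. Lower bound.} Take a continuous $\psi\ge0$ with compact support in $K$ such that $\int\psi(\z_F,\z_*)\,d\z_F\le1$ for every $\z_*$. We can make $\int\psi(\z)e^{-z_0}d\z$ arbitrarily close to $\nu_*$. To do so, cover a large compact subset of $K_*$ by finitely many boxes $B_l'$ with $B_l\times B'_l\subset K$. Then multiply a subordinate partition of unity by probability densities supported in the $B_l$. Take also a compact set $\mathcal Z\subset\{\z':\z'_{J_0}>\vk0\}$ with $\pk{\ze(0)\in\mathcal Z}$ close to $c_J$. Put
$$a(t)=\psi(\N(t))\,\ind\{\ze(t)\in\mathcal Z\},\qquad L_t=\int_0^ta(s)\,ds .$$
For large $u$, $a(t)>0$ implies $\X(t)>u\b$. The limit of $\E L_T/\Psi(u)$ can be made arbitrarily close to $T\nu_*/\nu$. We claim that
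\begin{equation}\label{err}
\mathcal E_u:=\E\big[a(0)\,(\E[L_T\mid\FF_0]-\mm_u)^+\big]=o(\mm_u\Psi(u)).
\end{equation}

To see this, split the integral defining $L_T$. Apply Lemma \ref{L3}(a) with $P=\{i\in F:h_i<h_k\}$. Since $\kappa=1$, this gives
$$\int_0^\delta\rho_u(t)\,dt\le Cu^{-|P|}\delta^{h_k(k-|P|)}=Cu^{-k}.$$
By Lemma \ref{L3}(b), the integral of $\rho_u$ over $[q,T]$ is also $O(u^{-k})$, and its integral over $[\delta,s_1]\cup[s_2,q]$ is at most $C\ve u^{-k}\log u$. So the times outside $[s_1,s_2]$ contribute at most $(C\ve+o(1))\mm_u\Psi(u)$ to $\mathcal E_u$.

For $s\in[s_1,s_2]$, the contribution of $O(0)$ is negligible. Outside $O(0)$ we have
$$a(s)\le\psi^\ve(\N_F(s),\N_*(0)),\qquad\text{where }\psi^\ve(\z_F,\z_*)=\sup_{|\z'-\z_*|\le\ve}\psi(\z_F,\z').$$
By uniform continuity, $\int\psi^\ve d\z_F\le1+\ve'$, where $\ve'\to0$ as $\ve\downarrow0$. By \eqref{Green}, on $\{a(0)>0\}$ the conditional expectation of the integral of this majorant is at most $(1+\ve')u^{-k}(\Phi(0)+o(\log u))$. Using \eqref{conc} and $\Phi\le C\log u$, we obtain $\limsup_u\mathcal E_u/(\mm_u\Psi(u))\le C(\ve+\ve')$. This proves \eqref{err}.

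For every $\lambda>0$,
$$L_T=\frac{1-e^{-\lambda L_T}}\lambda+\lambda\int_0^Te^{-\lambda L_t}(L_T-L_t)\,dL_t,\qquad\lambda\int_0^Te^{-\lambda L_t}dL_t=1-e^{-\lambda L_T}.$$
Take expectations, condition on $\FF_t$ inside the first integral, and use stationarity. This gives
$$\E L_T\le(\lambda^{-1}+\mm_u)\,\E(1-e^{-\lambda L_T})+\lambda T\mathcal E_u\le(\lambda^{-1}+\mm_u)\,\pB+\lambda T\mathcal E_u .$$
Choose $\lambda=n/\mm_u$, and let $u\to\infty$ and then $n\to\infty$. The lower bound follows. \qed

\subsection{Proof of Theorem \ref{T3}}
Near $0$ put $\overline\X(t)=AA(t)^{-1}\X(t)$. This process satisfies the conditions of Remark \ref{R}, and the events $\AA_{\y}$ below refer to it. As in the proof of Corollary \ref{C1}, $\HH=\HH_{\alpha,V_{\w}}$, and Lemma \ref{L5} gives the positivity criterion.

Let $\v=\Xi A^\top\w=\Xi A^{-1}\tb$, so that $\w^\top\v=\tau_{\w}$. Fix a small $\ve>0$. We claim that there are $t_1,c>0$ with the following property. Outside an event of probability $O(e^{-u^2(\sigma^2/2+c)})$, for all $t\le t_1$,
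\begin{equation}\label{sand}
\overline\X(t)>u\b+ut^\beta(\v+\ve\id)\ \Longrightarrow\ \X(t)>u\b\ \Longrightarrow\ \overline\X(t)>u\b+ut^\beta(\v-\ve\id).
\end{equation}
By the Borell--TIS inequality we may assume that $|\overline\X|\le Cu$ near $0$. Either hypothesis in \eqref{sand} then implies $\overline\X(t)/u\ge\b-Ct_1^\beta\id$. Given $\ve'>0$, the minimiser $\tb$ is unique, so for small $t_1$ we have $\z^\top\Sigma^{-1}\z>\sigma^2$ on the compact set
$$\{\z:\ |\z|\le C,\ \z\ge\b-Ct_1^\beta\id,\ |\z-\tb|\ge\ve'\}.$$
This set is covered by finitely many half-spaces $\{\a^\top\z>\sigma'\}$ with $\a^\top\Sigma\a=1$ and $\sigma'>\sigma$. By the Borell--TIS inequality again, we may thus assume that $|\overline\X(t)/u-\tb|<\ve'$. As $\X(t)=(\mathcal I_d-t^\beta\Xi A^{-1}+o(t^\beta))\overline\X(t)$, the claim follows for small $\ve'$ and $t_1$.

By (D1) and compactness, $[t_1,T]$ is covered by finitely many closed intervals, on each of which some fixed $\z\ge\vk0$ with $\z^\top\b=1$ has $\z^\top\Sigma(t)\z<\sigma^{-2}$. The Borell--TIS inequality shows that $[t_1,T]$ contributes $o(\Psi(u))$.

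Next split $[Mu^{-2/\beta},t_1]$ into intervals of length $q=u^{-2/\alpha}$. Since $\beta>\alpha$, on the interval starting at $t$ we may use \eqref{sand} with the shift $\y=u^2t^\beta(\v-2\ve\id)$. By Lemma \ref{L4}(c), these intervals contribute at most
$$Cu^{2/\alpha-2/\beta}\Psi(u)\int_{M-1}^\infty e^{-\tau_{\w}s^\beta/2}ds .$$

Finally, split $[0,Mu^{-2/\beta}]$ into a fixed number of pieces on which the vectors $u^2t^\beta(\v\pm\ve\id)$ vary by at most $\ve$. On each piece, bound them above and below by constant shifts $\y$, and divide the piece into intervals of length $\Lambda q$. Lemma \ref{L4}(a) holds uniformly over these intervals, since it holds along every sequence $t_u\to0$. Summing gives the upper bound, which suffices if \eqref{crit} fails. If \eqref{crit} holds, use \eqref{Bon}--\eqref{double} with these shifts for the lower bound. In \eqref{double}, replace all shifts by their componentwise minimum.

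In both bounds let $u\to\infty$, $\Lambda\to\infty$, $\eta\downarrow0$, $\ve\downarrow0$ and $M\to\infty$. The Riemann sums converge to
$$\HH\int_0^\infty e^{-\tau_{\w}s^\beta}ds=\HH\,\Gamma(1+1/\beta)\,\tau_{\w}^{-1/\beta}.\qquad\qed$$

\subsection{Proof of Proposition \ref{P1}}
Condition (C1) is clear, and $\kappa\le1$ by the definition of $l$. Choose rows $1,\dots,m-1$ of $Q$ so that, for every $s$, the rows with $\vartheta_i\ge s$ span $\{\x\perp\b_I:a(\x)\ge s\}$. Let $\vk\beta_j$ be the $j$th column of $QB_{I\cdot}$. Then $\Delta(t)=\sum_j(1-\varrho_j(t))\vk\beta_j\vk\beta_j^\top$, and the $i$th entry of $\vk\beta_j$ vanishes if $h_i>a_j$. Hence $t^{a_j}t^{-H}\vk\beta_j\to\overline{\vk\beta}_j$, the vector that retains only the entries with $h_i=a_j$. Thus $U=\sum_jc_j\overline{\vk\beta}_j\overline{\vk\beta}_j^\top$, which is block diagonal according to the values of $h_i$.

For $s\le h$, every non-trivial combination $\x$ of the rows with $\vartheta_i=s$ has $a(\x)=s$. So the corresponding block of $U$ is non-singular. This gives (C2) and $r\ge\#\{i:\vartheta_i=h\}$. If $h=a(\w_I)$, then $U_{00}>0$. Otherwise $\kappa+rh\ge\vartheta_1+\dots+\vartheta_l>1$. So \eqref{T} holds. Since $2(\Sigma-\RR(t))=\Cov(\X(t)-\X(0))$, the Cauchy--Schwarz inequality gives (C3).

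For (C4) we use the argument of Pitt \cite{Pitt}. Let $\phi$ be smooth and supported in $(0,2)$, with $\phi(1)=1$. For $t>0$, times $s_i\le0$ and real $x_i$, Fourier inversion gives
$$\int\Big(e^{\mathrm i\lambda t}-\sum_ix_ie^{\mathrm i\lambda s_i}\Big)\,t\,\widehat\phi(t\lambda)\,d\lambda=2\pi .$$
The Cauchy--Schwarz inequality and the spectral bound yield $\Var(\xi_j(t)\mid\xi_j(s),s\le0)\ge ct^{2a_j}$ for $t\le1$ and $a_j<h$. So the matrix in (C4) dominates the $F$-block of $c\sum_{a_j<h}\overline{\vk\beta}_j\overline{\vk\beta}_j^\top+o(1)$, which is positive definite. \qed

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{L1}]
Let $\mu_i$ be the control measure of $M_i$, so that $\int(1-\cos\lambda t)\,d\mu_i\le C|t|^{2h_i}$. Averaging over $t\in[0,2/\rho]$, and separately taking $t=1/\rho$, gives
$$\mu_i(|\lambda|>\rho)\le C\rho^{-2h_i},\qquad\int_{|\lambda|\le\rho}\lambda^2d\mu_i\le C\rho^{2-2h_i}.$$
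Split a variable of scale $s$ at frequency $\rho$. Its low and high frequency parts have norms at most $C(s\rho)^{1-h_i}$ and $C(s\rho)^{-h_i}$. In particular, its norm is bounded. Low and high parts are orthogonal, so the choice $\rho=(ss')^{-1/2}$ gives the first claim. For the second, the projection of a fixed variable on the frequencies $|\lambda|>\rho$ tends to $0$ as $\rho\to\infty$. Let $s\downarrow0$ first and then $\rho\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Let $\vk M$ be the spectral measure of $\Y_F$. For $j\ge0$ put
$$\bx_j(t)=\int_{|\lambda|>2^j}e^{\mathrm i\lambda t}\vk M(d\lambda),$$
and let $\mathcal G_j$ be generated by the frequencies $|\lambda|\le2^j$. Each $\bx_j$ is stationary and independent of $\mathcal G_j$. By self-similarity, $\bx_j\stackrel d=2^{-jH}\bx_0(2^j\cdot)$.

For every path, the limit in \eqref{LT} exists for almost every $\a$, by the Lebesgue differentiation theorem applied to the occupation measure. By Fubini's theorem, the lemma says that almost surely this limit is positive at almost every point of $\ch(E)$. This property is unchanged by a random translation. So we may replace $\ch$ by $\ch+\bx_0(0)$, after which $\ch_j=\ch-\bx_j$ is $\mathcal G_j$-measurable.

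\emph{Step 1: a conditional second moment bound.} As $t\downarrow0$, the vector $t^{-H}(\bx_0(t)-\bx_0(0))$ differs from $t^{-H}\Y_F(t)$ by $o(1)$ in $L^2$. By Lemma \ref{L1}, it is asymptotically uncorrelated with $\bx_0(0)$. It follows that $\bx_0(0)$ is non-degenerate. It also follows that, for some $a_0\in(0,1]$, the density of $(\bx_0(0),\bx_0(t))$ is at most $Ct^{-\kappa}$ for $0<t\le a_0$.

Fix $\a$. For an interval $E'\subset E$ of length at most $a_0$, consider the expressions in \eqref{LT} with $E'$ in place of $E$. Given $\mathcal G_0$, their mixed second moments are bounded, and they converge to the integral over $E'\times E'$ of the two-point density at $(\a,\a)$. This uses dominated convergence and $\kappa<1$. So the expressions converge in $L^2$ to a limit $\LL(E')$, and by additivity $\LL(E)$ exists too.

Fix $A>0$. Suppose that $E'$ has length $a_02^{-j}$ and that
\begin{equation}\label{close}
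\sup_{s\in E'}|2^{jH}(\ch_j(s)-\a)|_\infty\le A+1 .
\end{equation}
The density bounds and scaling then give
$$\E[\LL(E')\mid\mathcal G_j]\ge c(A)2^{-j(1-\kappa)},\qquad\E[\LL(E')^2\mid\mathcal G_j]\le C2^{-2j(1-\kappa)}.$$
Hence $\pk{\LL(E)>0\mid\mathcal G_j}\ge c'(A)>0$. For each large $j$, cover $E$ by finitely many deterministic subintervals of length $a_02^{-j}$. By L\'evy's zero--one law, $\LL(E)>0$ almost surely on the event that, for infinitely many $j$, one of these intervals satisfies \eqref{close}.

\emph{Step 2: every time has good scales.} Put
$$O_j(t)=\sup_{s,s'}|2^{jH}(\Y_F(s)-\Y_F(s'))|_\infty+\sup_s|2^{jH}\bx_j(s)|_\infty,$$
where $s,s'$ range over $[t-2^{1-j},t+2^{1-j}]$. By scaling and stationarity, $\E O_j(t)$ is a finite constant. The sum $\sum_{n<j\le2n}O_j(t)$ is the supremum of a centered Gaussian family. Each member of this family is a sum of two variables of each scale $2^{-j}$, $n<j\le2n$, so by Lemma \ref{L1} its variance is at most $Cn$. For large $A$, the Borell--TIS inequality gives
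$$\pk{\min_{n<j\le2n}O_j(t)>A}\le e^{-2n}.$$
Apply this bound at the $O(4^n)$ points of a grid in $E$ of mesh $4^{-n}$, and use the Borel--Cantelli lemma. Almost surely, for all large $n$, every $t_0\in E$ lies within $4^{-n}$ of a point $t$ with $O_j(t)\le A$ for some $j\in(n,2n]$. If $\ch(t_0)=\a$, then
$$\ch_j(s)-\a=\vk f(s)-\vk f(t_0)+\Y_F(s)-\Y_F(t_0)-\bx_j(s).$$
Since $\vk f$ is Lipschitz and $h_k<1$, the covering interval that contains $t_0$ satisfies \eqref{close} for large $n$. By Step 1, $\LL(E)>0$ almost surely on $\{\a\in\ch(E)\}$. For almost every $\a$, the limit in \eqref{LT} equals $\LL(E)$ almost surely.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
On the event in question, $\N$ lies in $K+Q\y_I$ at both times. Split the event according to which time carries the larger value of $N_0$. Call that time $0$ and the other $\pm t$, and condition on $\N(0)=\z$. The density of $\N(0)$ is at most $C\Psi(u)e^{-z_0}$. With $\bar z=1+|z_0|$, both $|\z|$ and $|\N(\pm t)|$ are at most $C\bar z$. By \eqref{reg}, as $t\downarrow0$,
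\begin{equation}\label{two}
u^{-1}t^{-H}\N(\pm t)=\bx-ut^h(U^\pm\e+o(1))+u^{-1}t^{-H}O(\bar z).
\end{equation}
Here $U^+=U$, $U^-=U^\top$, and $\bx$ is centered Gaussian with covariance $\Omega+o(1)$.

If $\Omega_{PP}$ is non-singular, then $\bx_P$ has a bounded density for small $t$. It must lie in a box of volume $C\bar z^{|P|}\prod_{i\in P}(ut^{h_i})^{-1}$. Integrating over $\z$ proves (a), and proves (b) for $t\le q$, where we set $g=1$. If $\kappa+rh>1$, choose such a set $P\supseteq F$ with $|P|=k+r$. This gives (b) for small $t\ge q$, with $g(s)=s^{-rh}$.

Now let $U\e\ne\vk0$. Then also $U^\top\e\ne\vk0$. This is clear if $U_{00}>0$, and otherwise $\Omega\e=\vk0$, because $\Omega$ is non-negative definite. For small $t=sq\ge q$, \eqref{two} forces $|\bx|\ge cs^h-C\bar z$. The indicator of this event is at most $\exp(\ve(|\bx|-cs^h+C\bar z))$; we choose $\ve$ with $\ve C\le1/2$. The product of $\E[e^{\ve|\bx|}\mid\bx_F=\a]$ and the density of $\bx_F$ at $\a$ is bounded in $\a$. So the estimate for $P=F$ improves by the factor $g(s)=e^{-\ve cs^h}$.

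Finally, let $t\le T$ be bounded away from $0$. By (C1), $\Var(Z_0(0)+Z_0(t))\le4\sigma^2-c$. Hence $\rho_u(t)\le e^{-cu^2}$, which is smaller than the bound claimed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
Condition on $\Z(0)=u\sigma^2\e+q^H\x$, and write $\mathbb P_{\x}$ for the conditional law. By \eqref{reg}, for $t\in[0,\Lambda]$,
$$\ch_u(t):=q^{-H}(\Z(qt)-u\sigma^2\e)=\x+\W_u(t)-B_u(t)\x,$$
where $\W_u(t)=q^{-H}(\G(qt)-u\Delta(qt)\e)$ and the matrices $B_u(t)$ tend to $0$ uniformly.

By (C2), (C3) and \eqref{small}, for fixed $\x$ the pair $(\ch_u,\ze(q\,\cdot))$ converges weakly in the uniform topology to $(\x+\W,\ze(0))$, with $\W$ and $\ze(0)$ independent. Indeed, the means and covariances converge, and the H\"older bounds on the increments give tightness. The same bounds show that $M_u=\sup_{[0,\Lambda]}|\W_u|$ has uniformly sub-Gaussian tails.

The matrices $\mathsf P_u=(uq^H)^{-1}$ converge to $\mathsf P$ and have determinant $1/\theta_u$. The $I$-part of $\AA_{\y}(qt)$ is the event $\ch_u(t)\in\mathsf P_u(K+Q\y_I)$. By \eqref{dens} and \eqref{Psi}, uniformly over events $\mathcal C$,
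\begin{equation}\label{disint}
\frac{\pk{\mathcal C}}{\theta_u\Psi(u)}=\frac{1+o(1)}{c_J\nu}\int_{\R^m}e^{-x_0}\,e^{-\x^\top q^H\Sigma_Z^{-1}q^H\x/2}\,\mathbb P_{\x}\{\mathcal C\}\,d\x .
\end{equation}

\emph{Domination.} Put $\x'=\x-\mathsf P_uQ\y_I$, so that $x_0=x_0'+\w^\top\y$. Since $|\z|\le Cz_0$ on $\mathsf P_uK$, the event $\AA_{\y}(E_u)$ implies
$$|\x'|\le C\big(\max(x_0',0)+M_u+o(1)|\y|\big).$$
The integral of $e^{-x'_0}$ over $\{|\x'|\le C(\max(x'_0,0)+a)\}$ is at most $C'e^{C'a}$ for $a\ge0$. This proves (c). For fixed $\y$, the tail bound for $M_u$ also gives an integrable majorant in \eqref{disint}.

A fixed $\y$ only translates $K$ by $Q\y_I$, which produces the factor $e^{-\w^\top\y}$. So we take $\y=\vk0$. Since $\{\ell(E_u)>\eta\}\subset\AA(E_u)$, it suffices to prove the upper bound in (a) and the lower bound in (b).

\emph{Upper bound.} Every limit of points of $\mathsf P_uK$ lies in $\overline{K_*}$. By weak convergence and \eqref{J},
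$$\limsup_{u\to\infty}\mathbb P_{\x}\{\AA(E_u)\}\le c_J\,\pk{\exists t\le\Lambda:\ \x+\W(t)\in\overline{K_*}}.$$
Take $\v\in K_*$ with $v_0=1$. Then $\overline{K_*}+\ve\v\subset K_*$ for every $\ve>0$. So taking the closure increases the integral in \eqref{H} by a factor of at most $e^\ve$, that is, not at all.

\emph{Lower bound.} Call a compact interval $E\subset(0,\Lambda]$ \emph{short} if $\mes E\le c_0\min E$, where $c_0$ is a small constant. For $s<t$ in a short interval, consider
$$(qs)^{-H}(\Z_F(qs)-\Z_F(0))\qquad\text{and}\qquad(q(t-s))^{-H}(\Z_F(qt)-\Z_F(qs)).$$
Each has covariance $\Omega_{FF}+o(1)$. By Lemma \ref{L1}, their cross-covariance is $O(c_0^c)$, and conditioning on $\Z(0)$ changes all these covariances by $o(1)$, uniformly in $s,t$. So for small $c_0$ the density of $(\ch_{u,F}(s),\ch_{u,F}(t))$ is at most $C_E|t-s|^{-\kappa}$. For fixed $s\ne t$, it converges locally uniformly to the corresponding density $p_{s,t}$ for $(\x+\W)_F$.

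For a box $B\subset\R^k$ put
\begin{align*}
\LL_u(E,B)&=\frac{\theta_u}{\mes B}\mes\{t\in E:\ch_{u,F}(t)\in\mathsf P_uB\},\\
\LL_{u,n}(E)&=(n/2)^k\mes\{t\in E:|\ch_{u,F}(t)|_\infty<1/n\}.
\end{align*}
As $u\to\infty$ and then $n\to\infty$, their second moments and their mixed moment all tend to $\iint_{E^2}p_{s,t}(\vk0,\vk0)\,ds\,dt$. So their $L^2$ distance tends to $0$. For fixed $n$, $\LL_{u,n}(E)$ converges jointly with $\ch_u$, by the continuous mapping theorem. The resulting limits converge in $L^2$, as $n\to\infty$, to the local time $\LL(E)$ of $(\x+\W)_F$ at $\vk0$. Therefore $\LL_u(E,B)$ converges in law to $\LL(E)$, jointly with $(\ch_u,\ze(q\,\cdot))$ and jointly for finitely many pairs $(E,B)$. For $k=0$, both variables are simply $\mes E$.

Suppose that $\x+\W(t)\in K_*$ for some $t\le\Lambda$. For almost every $\x$ we may take $t>0$. There are then open boxes $B,B'$ with $B\times B'\subset K$, and a short interval $E\ni t$, such that $(\x+\W)_{F^c}(E)\subset B'$. These can be chosen from a fixed countable family. Since $(\x+\W)_F(t)=\vk0$, Lemma \ref{L2} gives $\LL(E)>0$, almost surely and for almost every $\x$. So the hitting event is almost surely covered by countably many events
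$$\{(\x+\W)_{F^c}(E)\subset B',\ \LL(E)>\eta'\},\qquad\eta'\in\mathbb Q,\ \eta'>0.$$
These conditions are open. Suppose that one of them holds for $(\ch_u,\LL_u(E,B))$, and that $\ze_{J_0}>\eta'\id$ and $|\ze|<1/\eta'$ on $E_u$. By \eqref{J}, this implies $\ell(E_u)>\eta'\mes B$ for large $u$. The portmanteau theorem, applied to finite unions, gives
$$\lim_{\eta\downarrow0}\liminf_{u\to\infty}\mathbb P_{\x}\{\ell(E_u)>\eta\}\ge c_J\,\pk{\exists t\le\Lambda:\ \x+\W(t)\in K_*}.$$
Fatou's lemma and monotone convergence in \eqref{disint} complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L5}]
By Lemma \ref{L4}(a), $\HH(\cdot)$ is finite, non-decreasing and subadditive. So $\HH$ exists and is finite.

Assume \eqref{T}. We have $\E\ell([0,\Lambda q])=\Lambda\theta_u\Psi(u)$. Lemma \ref{L3}(b) at small lags, where (C1) is not used, gives $\E\ell([0,\Lambda q])^2\le C\Lambda\theta_u\Psi(u)$, with $C$ independent of $\Lambda$. The Cauchy--Schwarz inequality yields $\HH(\Lambda)\ge\Lambda/C$.

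Now let $U\e=\vk0$ and $\kappa+rh\le1$. Then $\W=\Y$ on $[0,\infty)$ and $Y_0=0$. If $\a\in\ker\Omega$, stationarity of increments gives $\a^\top\Y(n)=0$, and so $n^H\a\in\ker\Omega$, for all integers $n\ge1$. Distinct powers of $n$ are linearly independent, so $t^H\a\in\ker\Omega$ for all $t>0$. Thus $\Y$ takes its values in the range of $\Omega$. Choose $P\supseteq F$ with $|P|=k+r$ and $\Omega_{PP}$ non-singular. Then $0\notin P$, and $\Y=B\Y_P$ for a fixed matrix $B$.

If $\x+\Y(t)\in K_*$, then $x_0>0$ and $|\x+\Y(t)|\le Cx_0$. So $\x_P$ lies within $Cx_0$ of $-\Y_P([0,\Lambda])$, and $|\x-B\x_P|\le Cx_0$. Let $\mathbb B$ be the unit ball of $\R^P$. By scaling,
$$\HH(\Lambda)\le C\Lambda^{\kappa+rh}\int_0^\infty e^{-x_0}x_0^{m-1-k-r}\,\E\mes\big(\Y_P([0,1])+Cx_0\Lambda^{-H}\mathbb B\big)\,dx_0 .$$
This gives $\HH=0$ if $\kappa+rh<1$. If $\kappa+rh=1$, dominated convergence gives $\HH\le C\,\E v$, where $v=\mes\Y_P([0,1])$. Outside the excepted case we then have $h<1$, and we show that $v=0$.

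We start as in L\'evy's proof for planar Brownian motion \cite{Levy}. The variables
$$v_j=n\mes\Y_P([(j-1)/n,j/n]),\qquad1\le j\le n,$$
have the same law as $v\in L^2$, and $v\le n^{-1}\sum_jv_j$. The expectations agree, so equality holds almost surely. Then $n^{-1}\sum_j\E(v_j-v)^2=\E v_1^2-\E v^2=0$. Hence $v=v_1=\mes\Y^{(n)}([0,1])$, where $\Y^{(n)}=n^H\Y_P(\cdot/n)$.

By Lemma \ref{L1}, $(\Y_P,\Y^{(n)})$ converges weakly to a pair of independent copies of $\Y_P$. Given $\ve>0$, let $\phi\ge0$ be a bounded continuous functional on paths over $[0,1]$, positive at the zero path, and supported on paths so small that their range has measure at most $\ve$. Then
$$0=\E[\ind\{v>\ve\}\,\phi(\Y^{(n)})]\to\pk{v>\ve}\,\E\phi(\Y_P).$$
The convergence follows by approximating the indicator in $L^1$ by continuous functionals of $\Y_P$. A centered Gaussian measure charges every ball around the origin, so $\E\phi(\Y_P)>0$. Therefore $v=0$.
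\end{proof}

\begin{proof}[Proof of Lemma \ref{L6}]
(a) Define $\widetilde{\mathbb P}$ by $d\mathbb P/d\widetilde{\mathbb P}=e^{-u^2\sigma^2/2-N_0(0)}$. The bound for $\{N_0(0)>\log^2u\}$ is then immediate. Under $\widetilde{\mathbb P}$, the process $\X$ has mean $u\RR(\cdot)\w$ and unchanged covariance. By (C2) and \eqref{small}, the increments appearing in $O(0)$ have means $o(1)$. For their centered parts, the expected suprema and standard deviations are $O(us_2^h)$ for $\N_*$, $O(s_2^c)$ for $\ze$, and $O(1)$ for $\delta^{-H}\Z_F$. Note that $us_2^h=u^{-\ve h}$.

The Borell--TIS inequality gives $\widetilde{\mathbb P}\{O(0)\}\le e^{-c\log^4u}$. It also gives $\widetilde\E e^{2M}\le C$ for $M=\sup_{|s|\le s_2}|N_0(s)-N_0(0)|$. On the first event in (a) we have $-N_0(0)\le1+M$, so the Cauchy--Schwarz inequality completes the proof.

(b) Take $t=0$, and put
$$\bx(s)=s^{-H}(\Z_F(s)-\Z_F(0)),\qquad\vk\mu(s)=\E[\bx(s)\mid\FF_0].$$
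Let $\phi_s$ be the density of $\bx(s)-\vk\mu(s)$. By (C4), the functions $\phi_s$ are uniformly bounded and uniformly Lipschitz. Define
$$\Phi(0)=\int_{s_1}^{s_2}\phi_s(\vk\mu(s))\,\frac{ds}s .$$
Since $\kappa=1$,
$$f_{0,s}(\z)=u^{-k}s^{-1}\,\phi_s\big(s^{-H}(\z/u-\Z_F(0))-\vk\mu(s)\big).$$
Under the stated restrictions, $|s^{-H}(\z/u-\Z_F(0))|\le Cu^{-\ve h_1}\log^3u$. This proves \eqref{Green}.

Now condition on $\Z(0)=u\sigma^2\e+\z$ with $|\z|\le1$. By the tower property, the conditional mean of $\phi_s(\vk\mu(s))$ is the conditional density of $\bx(s)$ at $\vk0$. By \eqref{reg} and \eqref{small}, $\bx(s)$ has conditional mean $O(us^h)+o(1)=o(1)$ and conditional covariance $\Omega_{FF}+o(1)$, uniformly for $s\le s_2$. So the conditional mean of $\Phi(0)$ is
$$(g_0+o(1))\log(s_2/s_1)=(\omega-2g_0\ve+o(1))\log u .$$

Regard $\vk\mu$ as a Gaussian element of $L^2([s_1,s_2],ds/s;\R^k)$. For $\vk f$ in this space,
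$$\Var(\langle\vk f,\vk\mu\rangle\mid\Z(0))\le\Var\langle\vk f,\vk\mu\rangle\le\Var\langle\vk f,\bx\rangle\le C\|\vk f\|^2 .$$
The last step is Schur's test, since Lemma \ref{L1} bounds the covariance kernel of $\bx$ by $Ce^{-c|\log s-\log s'|}$. As a function of $\vk\mu$, $\Phi(0)$ is Lipschitz with constant $C\sqrt{\log u}$.

We apply the Gaussian concentration inequality \cite{Ledoux}. It states that an $L$-Lipschitz function of a Gaussian vector, whose covariance operator has norm at most $C$, deviates from its mean by more than $a$ with probability at most $2e^{-a^2/(2CL^2)}$. Taking $a=\frac12\ve\log u$ gives \eqref{conc}.
\end{proof}

\end{document}
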